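\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\X}{\mathsf X}
\newcommand{\Y}{\mathsf Y}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sph}{\mathbb S}
\newcommand{\I}{\mathrm i}
\newcommand{\E}{\mathrm e}
\newcommand{\D}{\,\mathrm d}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\Sw}{\mathcal S}
\newcommand{\OM}{\mathcal O_M}
\newcommand{\Ofib}{\mathcal O'_r}
\newcommand{\K}{\mathcal K}
\newcommand{\TG}{\mathcal G}
\newcommand{\Hinf}{\mathcal H^\infty_\pi}
\newcommand{\Pseu}{\Psi_\Gamma}
\newcommand{\Symb}{\Sigma_\Gamma}
\newcommand{\Sob}{H_\Gamma}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Ess}{\mathrm{Ess}}
\DeclareMathOperator{\Op}{Op}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
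\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{\textbf{Shubin calculi as quotients of convolution algebras\\ on graded Lie groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ewert and Schmitt attach a Shubin type pseudodifferential calculus to certain polynomial actions of graded Lie groups. In this article, we give a short proof of their main results. We show that the whole calculus is a quotient of the convolution algebra of essentially homogeneous distributions on a single, larger graded group. Products, adjoints and the multiplier property are inherited from this group, so that no oscillatory integrals are needed. The symbol sequence and asymptotic completeness reduce to elementary facts about smooth functions on a sphere. The same method removes the linearity assumption (R) from the Rockland criterion and from the mapping properties.
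\end{abstract}

{\small\tableofcontents}

\section{Introduction}

On a non-compact space, a parametrix yields the Fredholm property only if its error terms decay at infinity. The Shubin calculus on $\RR^n$ \cite{Shu87} achieves this by giving positive order to the coordinates as well as to the derivatives. Ewert and Schmitt \cite{ES24} extended it to actions of graded Lie groups, building on the groupoid description of pseudodifferential operators in \cite{DS14,vEY19}. Their calculus contains Rockland operators with polynomial potentials and the harmonic oscillator on the Heisenberg group of \cite{RR20}. Our aim is a simpler proof of its main properties.

\paragraph{Shubin actions}
We first recall the setting; details are given in Sections~\ref{sec:groups} and~\ref{sec:groupoids}. Consider a polynomial right action $\theta^1$ of a graded Lie group $(G,\alpha)$ on a graded vector space $(\X,\beta)$. It is a \emph{Shubin action} if
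\[
\theta^t_v=\beta_t\circ\theta^1_{\alpha_t(v)}\circ\beta_{t^{-1}}
\]
extends smoothly to $t=0$. Then $G$ acts on $\X\times\RR$ by $(x,t)\cdot v=(\theta^t_v(x),t)$. The action groupoid $\TG=(\X\times\RR)\rtimes G$ is the union of the groupoids $\X\rtimes^tG$ and carries a zoom action $\tau$ of $\RR_{>0}$.

Let $\Ess^m(\TG)$ consist of the fibred distributions $\PP\in\Ofib(\TG)$ for which $\tau_{\lambda*}\PP-\lambda^m\PP$ is a Schwartz function for every $\lambda>0$, and define $\Ess^m(\X\rtimes^0G)$ in the same way. Write $\PP_t$ for the restriction of $\PP$ to $\X\rtimes^tG$. The pseudodifferential distributions and the principal cosymbols of order $m\in\RR$ are
\[
\Pseu^m=\{\PP_1\mid\PP\in\Ess^m(\TG)\},\qquad
\Symb^m=\Ess^m(\X\rtimes^0G)/\Sw(\X\rtimes^0G),
\]
and one sets $\sigma_m(\PP_1)=[\PP_0]$. Every $P\in\Pseu^m$ defines an operator $\Op(P)$ on functions on $\X$.

\paragraph{Properties of the calculus}
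The following three theorems contain the main results listed in the introduction of \cite{ES24}. They hold for every Shubin action.

\begin{theorem}\label{thm:calculus}
Let $\ell,m\in\RR$, $P\in\Pseu^\ell$ and $Q\in\Pseu^m$.
\begin{enumerate}
\item The map $\sigma_m$ is well defined and $0\to\Pseu^{m-1}\to\Pseu^m\xrightarrow{\sigma_m}\Symb^m\to0$ is exact.
\item One has $P*Q\in\Pseu^{\ell+m}$ and $\sigma_{\ell+m}(P*Q)=\sigma_\ell(P)*\sigma_m(Q)$. This product is associative.
\item The maps $f\mapsto P*f$ and $f\mapsto f*P$ are continuous operators on $\Sw(\X\rtimes^1G)$.
\item The adjoint $P^*$ exists and lies in $\Pseu^\ell$. Moreover, $P^{**}=P$, $(P*Q)^*=Q^**P^*$ and $\sigma_\ell(P^*)=\sigma_\ell(P)^*$.
\item If $m_j\to-\infty$, then $\bigcap_j\Pseu^{m_j}=\Sw(\X\rtimes^1G)$.
\item Given $A_j\in\Pseu^{m-j}$ for $j\in\NN_0$, there is $A\in\Pseu^m$ with $A-\sum_{j<r}A_j\in\Pseu^{m-r}$ for all $r\in\NN$.
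\end{enumerate}
\end{theorem}

\paragraph{Ellipticity}
Property (R) means that $\theta^0$ is a linear action. Under this assumption, \cite{ES24} characterizes ellipticity by the Rockland condition on the group $\X^*\rtimes^0G$. Definition~\ref{def:rockland} extends this condition to all Shubin actions.

\begin{theorem}\label{thm:elliptic}
For $\PP\in\Ess^m(\TG)$ and $P=\PP_1$ the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $P$ is \emph{elliptic}, that is, $\PP_0$ has a two-sided inverse in $\Ofib(\X\rtimes^0G)$ modulo Schwartz functions,
\item $P$ satisfies the two-sided Rockland condition,
\item $\sigma_m(P)$ has a two-sided inverse in $\Symb^{-m}$,
\item $P$ has a parametrix, that is, some $Q\in\Pseu^{-m}$ with $P*Q-1,\ Q*P-1\in\Sw(\X\rtimes^1G)$.
\end{enumerate}
\end{theorem}

\paragraph{Mapping properties}
The action $\theta^1$ is \emph{polynomially transitive} if the map $(x,v)\mapsto(x,\theta^1_v(x))$ is a polynomial diffeomorphism $\X\times G\to\X\times\X\times\RR^r$ followed by the projection to $\X\times\X$. The case $r=0$ is property (P). In \cite{ES24} the statements below on $L^2$, Sobolev spaces and spectra are obtained under both (P) and (R).

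\begin{theorem}\label{thm:mapping}
Let $P\in\Pseu^m$.
\begin{enumerate}
\item $\Op(P)$ is continuous on $\Sw(\X)$ and on $\Sw'(\X)$. If $m\le0$, it is bounded on $L^2(\X)$.
\item For each $s\in\RR$ there is an elliptic $P_s\in\Pseu^s$.
\end{enumerate}
If $\theta^1$ is polynomially transitive, then in addition:
\begin{enumerate}[resume]
\item If $m<0$, then $\Op(P)$ is compact on $L^2(\X)$.
\item The spaces $\Sob^s=\{u\in\Sw'(\X)\mid\Op(P_s)u\in L^2(\X)\}$ are Hilbert spaces, independent of $P_s$ up to equivalence of norms, and $\Op(P)\colon\Sob^s\to\Sob^{s-m}$ is bounded.
\item If $P$ is elliptic, these operators are Fredholm, and $\Op(P)u\in\Sw(\X)$ with $u\in\Sw'(\X)$ implies $u\in\Sw(\X)$.
\item If $P$ is elliptic, $m>0$ and $\Op(P)$ is symmetric on $\Sw(\X)$, then it is essentially self-adjoint and its closure has compact resolvent, hence discrete spectrum.
\end{enumerate}
\end{theorem}

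\paragraph{Lifting to a group}
The $G$-translates of the coordinate functions of $\X\times\RR$ span a finite-dimensional space $\lie a$ of polynomials. The Shubin condition makes $N=\lie a\rtimes G$ a graded group. Taking the Fourier transform along $\lie a$ and restricting to the copy of $\X\times\RR$ in $\lie a^*$ is a $^*$-homomorphism, and it maps $\Ess^m(N)$ \emph{onto} $\Ess^m(\TG)$ (Theorem~\ref{thm:lift}). On a group, an essentially homogeneous distribution is compactly supported up to a Schwartz function, so products and adjoints cause no difficulty there.

This replaces the construction of an algebra with involution by tensor diagrams in \cite[\S3.3]{ES24} and both oscillatory integral arguments in \cite[\S5.3]{ES24}. It also lets us deduce $L^2$-boundedness directly from the Cotlar--Stein lemma, without the spectral invariance and functional calculus used in \cite[\S6.2]{ES24}.

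No result of \cite{ES24} is used. Theorem~\ref{thm:calculus}, the parametrix construction (c)$\Leftrightarrow$(d) and the $L^2$-estimates need only classical analysis. For conditions (a) and (b), and for the existence of $P_s$, we use Kirillov theory and the same two theorems of \cite{CGGP92} that are used in \cite{ES24}. The implication (a)$\Rightarrow$(c) is referred in \cite{ES24} to the argument of \cite[Lemma~55]{vEY19}. We supply a proof, because the Schwartz functions need not form an ideal in $\Ofib(\X\rtimes^0G)$, see Example~\ref{ex:nonlinear}.

\paragraph{Related work}
The ingredients have a long history. Linearizing an action by a space of translates is a standard device for algebraic groups \cite[\S1.12]{Bor91}. Lifting operators to nilpotent groups goes back to \cite{RS76}, and the relation between the Heisenberg group and pseudodifferential operators on $\RR^n$ is developed in \cite{How80,Tay84}. Nilpotent groups built from spaces of polynomials were used for Schr\"odinger operators in \cite{JK85,DHJ95} and for the magnetic Weyl calculus in \cite{BB09}. In \cite{ES24} a larger group appears at $t=0$ under (R), and in one family of examples following \cite{Moh22}. Our observation is that one such group covers the entire tangent groupoid of any Shubin action.

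Functions that are homogeneous modulo Schwartz functions are studied in \cite{Tay84,BG88,CY22}. The $L^2$-argument is that of Knapp and Stein \cite{KS71}. In Section~\ref{sec:rockland} we adapt the scaling argument for the necessity of the Rockland condition \cite{Bea77}, and we use an explicit instance of Hebisch's idea of adding a kernel that vanishes in exactly a given set of representations \cite{Heb98}. Rockland theorems in much wider settings are proved in \cite{AMY22,Moh26}.

\paragraph{Outline}
Section~\ref{sec:groups} recalls known facts on graded groups, with their short proofs. Section~\ref{sec:groupoids} contains the lifting theorem. Theorems~\ref{thm:calculus}, \ref{thm:elliptic} and~\ref{thm:mapping} are proved in Sections~\ref{sec:calculus}, \ref{sec:rockland} and~\ref{sec:mapping}. Appendix~\ref{sec:appendix} matches our conventions with those of \cite{CGGP92}.

\paragraph{Notation}
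We write $\OM(\RR^r)$ for the smooth functions all of whose derivatives are polynomially bounded. Its seminorms are $\sup|F\,\partial^\mu\varphi|$ with $F\in\Sw(\RR^r)$. One may equally use all bounded, rapidly decreasing $F$, as these are dominated by Schwartz functions. The Fourier transform is $\widehat k(\zeta)=\langle k,\E^{-\I\langle\zeta,\cdot\rangle}\rangle$, the $L^2$-product is $(\cdot\,,\cdot)$, and $1$ denotes the unit of any convolution algebra.

\section{Graded Lie groups}\label{sec:groups}

In this section we describe essentially homogeneous functions and distributions in the translation invariant setting.

A \emph{graded vector space} is a space $V\cong\RR^r$ with dilations $\delta_\lambda(z)=(\lambda^{w_1}z_1,\dots,\lambda^{w_r}z_r)$, whose weights $w_i$ are positive integers. Duals and products are graded in the obvious way, and $[\mu]=\sum w_i\mu_i$ for a multi-index $\mu$. A \emph{graded Lie group} is a connected, simply connected Lie group whose Lie algebra is graded by dilations that are automorphisms. It is nilpotent, and we identify it with its Lie algebra by the exponential map. The group law is then polynomial and Lebesgue measure is a Haar measure.

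A \emph{polynomial diffeomorphism} is a polynomial map with polynomial inverse. It preserves $\Sw$ and $\OM$. Its Jacobian determinant is a polynomial with polynomial reciprocal, hence constant. For the same reason, a polynomial action of a graded group has Jacobian determinant $1$.

\subsection{Homogeneity modulo Schwartz functions}

Let $\HS^m(V)$ be the space of all $p\in C^\infty(V)$ with $p\circ\delta_\lambda-\lambda^mp\in\Sw(V)$ for every $\lambda>0$. Let $\Sph(V)$ be the Euclidean unit sphere. The map $(\lambda,z)\mapsto\delta_\lambda z$ is a diffeomorphism $\RR_{>0}\times\Sph(V)\to V\setminus\{0\}$, and we define a quasi-norm by $\|\delta_\lambda z\|=\lambda$ for $z\in\Sph(V)$. Fix a smooth function $\chi$ that vanishes near $0$ and equals $1$ outside a compact set.

\begin{lemma}[\cite{Tay84,BG88}]\label{lem:sphere}
For $p\in\HS^m(V)$ there is a unique $m$-homogeneous $p_\infty\in C^\infty(V\setminus\{0\})$ with $p-\chi p_\infty\in\Sw(V)$. The map $p\mapsto p_\infty|_{\Sph(V)}$ induces an isomorphism $\HS^m(V)/\Sw(V)\cong C^\infty(\Sph(V))$. In particular,
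\begin{equation}\label{eq:symbol}
|\partial^\mu p(z)|\le C_\mu(1+\|z\|)^{m-[\mu]}.
\end{equation}
\end{lemma}

\begin{proof}
Let $g=2^{-m}p\circ\delta_2-p\in\Sw(V)$ and put, on $V\setminus\{0\}$,
\[
p_\infty=\lim_{j\to\infty}2^{-jm}p\circ\delta_{2^j}=p+\sum_{j\ge0}2^{-jm}g\circ\delta_{2^j}.
\]
As $|\delta_{2^j}z|\ge2^j|z|$, the series converges in $\Sw(V)$ after multiplication by any cut-off like $\chi$. The limit is homogeneous because $2^{-jm}(p\circ\delta_\lambda-\lambda^mp)\circ\delta_{2^j}\to0$ away from $0$. A homogeneous function of rapid decay vanishes, which gives uniqueness. Finally, $\chi h\in\HS^m(V)$ for every smooth $m$-homogeneous $h$.
\end{proof}

Smooth functions extend from a subsphere, and Schwartz functions extend from a subspace. This gives the following consequence.

\begin{corollary}\label{cor:extend}
For graded vector spaces $V$ and $W$, the restriction $\HS^m(V\times W)\to\HS^m(V)$ is surjective.
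\end{corollary}

\subsection{Essentially homogeneous distributions}

Let $(N,\delta)$ be a graded Lie group and $\K(N)=\mathcal E'(N)+\Sw(N)$. By the structure theorem for compactly supported distributions, every $k\in\K(N)$ is given by a finite sum
\begin{equation}\label{eq:pairing}
\langle k,F\rangle=\sum_\mu\int_N\kappa_\mu(n)\,\partial^\mu F(n)\D n
\end{equation}
with continuous, rapidly decreasing $\kappa_\mu$. These integrals converge absolutely for $F\in\OM(N)$. They also converge if $F$ is smooth with values in a Fr\'echet space and each derivative grows polynomially in each seminorm. All interchanges of pairings and integrals below are instances of Fubini's theorem for \eqref{eq:pairing}. Define
\[
\langle k*k',F\rangle=\langle k\otimes k',(n,n')\mapsto F(nn')\rangle,\qquad
\langle k^*,F\rangle=\overline{\langle k,F^*\rangle},\quad\text{where }F^*(n)=\overline{F(n^{-1})}.
\]

We call a representation $\pi$ of $N$ \emph{polynomial} if it acts on functions on some $\RR^r$ by
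\[
\pi(n)\phi(z)=\E^{\I q(z,n)}\phi(z\cdot n),
\]
with a real polynomial $q$ and a polynomial right action. It is then unitary on $L^2(\RR^r)$. For $\Phi\in\OM(\RR^r)$ put $\pi(k)\Phi(z)=\langle k,n\mapsto\pi(n)\Phi(z)\rangle$.

\begin{lemma}\label{lem:group}
The space $\K(N)$ is a unital $^*$-algebra with two-sided ideal $\Sw(N)$, on which left and right convolution by $k\in\K(N)$ are continuous. For a polynomial representation $\pi$, the operator $\pi(k)$ is continuous on $\Sw(\RR^r)$, one has $\pi(k*k')=\pi(k)\pi(k')$, and
\begin{equation}\label{eq:adjoint}
(\pi(k)\Phi,\phi)=(\Phi,\pi(k^*)\phi)\qquad\text{for }\Phi\in\OM(\RR^r),\ \phi\in\Sw(\RR^r).
\end{equation}
\end{lemma}

\begin{proof}
Since $z=(z\cdot n)\cdot n^{-1}$, every polynomial in $(z,n)$ is a polynomial in $(z\cdot n,n)$. By the chain rule, each Schwartz seminorm of $\partial_n^\mu\pi(n)\phi$ is therefore bounded by a polynomial in $n$ times a Schwartz seminorm of $\phi$. Hence $\pi(k)$ is continuous on $\Sw(\RR^r)$ by \eqref{eq:pairing}.

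For the left regular representation this says that $f\mapsto k*f$ is continuous on $\Sw(N)$. Taking adjoints gives the same for $f\mapsto f*k$. As $\mathcal E'*\mathcal E'\subseteq\mathcal E'$, the space $\K(N)$ is closed under convolution. The remaining identities follow from the corresponding ones for group elements by Fubini's theorem.
\end{proof}

Let $\Ess^m(N)$ consist of all $k\in\K(N)$ with $\delta_{\lambda*}k-\lambda^mk\in\Sw(N)$ for every $\lambda>0$, where $\langle\delta_{\lambda*}k,F\rangle=\langle k,F\circ\delta_\lambda\rangle$. The dilations act by $^*$-automorphisms on $\K(N)/\Sw(N)$, so
\begin{equation}\label{eq:ess}
\Ess^\ell(N)*\Ess^m(N)\subseteq\Ess^{\ell+m}(N),\qquad\Ess^m(N)^*=\Ess^m(N).
\end{equation}
The space $\Ess^m$ depends only on the underlying graded vector space. Like $\HS^m$, it is preserved by polynomial diffeomorphisms that commute with the dilations.

\begin{lemma}[\cite{Tay84}]\label{lem:fourier}
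The Fourier transform is a bijection $\Ess^m(V)\to\HS^m(V^*)$.
\end{lemma}

\begin{proof}
It intertwines the dilations and maps $\K(V)$ into $C^\infty(V^*)$. Conversely, let $\widehat k\in\HS^m(V^*)$. Given $\nu$, the function $\partial^\mu(\zeta^\nu\widehat k)$ is integrable for all large $|\mu|$ by \eqref{eq:symbol}. Then $z^\mu\partial^\nu k$ is continuous and bounded. Thus $\chi k\in\Sw(V)$ and $k\in\K(V)$.
\end{proof}

\section{Action groupoids and the lifting theorem}\label{sec:groupoids}

In this section we recall the definitions from \cite{ES24} that enter our statements. We then show that all essentially homogeneous fibred distributions come from a group.

\subsection{Fibred distributions}

Let $G$ act polynomially from the right on a vector space $\Y$. The groupoid $\Y\rtimes G$ is $\Y\times G$ with the product $(y,w)(y\cdot w,v)=(y,wv)$.

\begin{definition}
The space $\Ofib(\Y\rtimes G)$ of \emph{fibred distributions} consists of the continuous $\OM(\Y)$-linear maps $u\colon\OM(\Y\times G)\to\OM(\Y)$. A Schwartz function $f$ is identified with $\varphi\mapsto\int_Gf(\cdot,v)\varphi(\cdot,v)\D v$.
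\end{definition}

For $\varphi\in\OM(G)$ put $\langle u_y,\varphi\rangle=u(1\otimes\varphi)(y)$. A theorem of Schwartz \cite[p.~115]{Sch54} states that $\OM(Z\times G)=\OM(Z)\mathbin{\widehat\otimes}\OM(G)$ for $Z=\RR^r$. It shows that $u$ is determined by the family $(u_y)$, and that
\begin{equation}\label{eq:parameters}
(y,z)\mapsto\langle u_y,\varphi(z,\cdot)\rangle\quad\text{lies in }\OM(\Y\times Z)\text{ for every }\varphi\in\OM(Z\times G).
\end{equation}
Hence the following formulas for the convolution, the associated operator and the symbol make sense:
\begin{gather}
\langle(u*u')_y,\varphi\rangle=\bigl\langle u_y,\ w\mapsto\langle u'_{y\cdot w},\varphi(w\,\cdot\,)\rangle\bigr\rangle,\label{eq:convolution}\\
\Op(u)\phi(y)=\langle u_y,v\mapsto\phi(y\cdot v)\rangle,\qquad
\widehat u(y,\xi)=\langle u_y,\E^{-\I\langle\xi,\cdot\rangle}\rangle.\notag
\end{gather}
The symbol is smooth on $\Y\times\lie g^*$ and determines $u$. It is a Schwartz function exactly when $u$ is one. We shall not need that \eqref{eq:convolution} is associative on all of $\Ofib$.

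An \emph{adjoint} of $u$ is a fibred distribution $u^*$ such that
\begin{equation}\label{eq:involution}
\int_\Y u^*(\varphi)\D y=\overline{\int_\Y u(\varphi^*)\D y}\quad\text{for }\varphi\in C_c^\infty(\Y\times G),\qquad\text{where }\varphi^*(y,v)=\overline{\varphi(y\cdot v,v^{-1})}.
\end{equation}
Testing with product functions shows that there is at most one.

\begin{definition}
A \emph{graded $G$-space} is a graded vector space $(\Y,\beta)$ with a polynomial right action of $(G,\alpha)$ such that
\begin{equation}\label{eq:compatible}
\beta_\lambda(y)\cdot v=\beta_\lambda(y\cdot\alpha_\lambda(v))\qquad\text{for all }\lambda>0.
\end{equation}
Its \emph{zoom action} is given by $\langle(\tau_{\lambda*}u)_y,\varphi\rangle=\langle u_{\beta_\lambda y},\varphi\circ\alpha_\lambda\rangle$. The space $\Ess^m(\Y\rtimes G)$ consists of all $u\in\Ofib(\Y\rtimes G)$ such that $\tau_{\lambda*}u-\lambda^mu$ is a Schwartz function for every $\lambda>0$.
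\end{definition}

By \eqref{eq:compatible}, the zoom action preserves the product \eqref{eq:convolution}. On symbols it is the pull-back by $\beta_\lambda\times\alpha_\lambda$. So a fibred distribution $u$ lies in $\Ess^m(\Y\rtimes G)$ if and only if $\widehat u\in\HS^m(\Y\times\lie g^*)$.

\begin{example}\label{ex:spaces}
For a Shubin action, $\theta^t_v(x)$ is a Laurent polynomial in $t$ that is smooth at $0$, hence a polynomial in $(x,t,v)$. By construction, $\theta^{\lambda t}_v\circ\beta_\lambda=\beta_\lambda\circ\theta^t_{\alpha_\lambda(v)}$. Giving $t$ the weight $1$, we obtain two graded $G$-spaces, namely $\X\times\RR$ and $(\X,\theta^0)$.
\end{example}

\subsection{The lifted group}

Let $\Y$ be a graded $G$-space. The group $G$ acts from the left on real polynomials on $\Y$ by $(v\cdot a)(y)=a(y\cdot v)$. Put
\[
\lie a=\operatorname{span}\{v\cdot a\mid v\in G,\ a\in\Y^*\}.
\]
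This space is $G$-invariant. It is finite-dimensional because its elements have bounded degree.

\begin{lemma}\label{lem:lifted}
The group $N(\Y)=\lie a\rtimes G$ with the product $(a,w)(b,v)=(a+w\cdot b,wv)$ is graded by the dilations $\delta_\lambda(a,v)=(a\circ\beta_\lambda,\alpha_\lambda(v))$.
\end{lemma}

\begin{proof}
Equation \eqref{eq:compatible} gives $(v\cdot a)\circ\beta_\lambda=\alpha_\lambda(v)\cdot(a\circ\beta_\lambda)$. Hence $\lie a$ is dilation invariant, so it is spanned by homogeneous polynomials, and the $\delta_\lambda$ are automorphisms. Taking $y=0$ and $\lambda\to0$ in \eqref{eq:compatible} gives $0\cdot v=0$. Thus all elements of $\lie a$ vanish at $0$, and the weights are positive.
\end{proof}

The coordinates $(a,v)$ on $N=N(\Y)$ differ from exponential coordinates by a polynomial diffeomorphism that commutes with the dilations. Indeed, $n=av$, the projection $n\mapsto v$ is linear, and $a=nv^{-1}$. We may therefore use these coordinates in Lemma~\ref{lem:fourier}. For $k\in\K(N)$ and $\varphi\in\OM(\Y\times G)$ define
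\begin{equation}\label{eq:rho}
\rho(k)(\varphi)(y)=\bigl\langle k,\ (a,v)\mapsto\E^{-\I a(y)}\varphi(y,v)\bigr\rangle.
\end{equation}

Let $\iota\colon\Y\to\lie a^*$ be the evaluation map, $\iota(y)(a)=a(y)$. It commutes with the dilations and is equivariant for the action $(\eta\cdot v)(a)=\eta(v\cdot a)$. Choose a graded complement $\lie a=\Y^*\oplus\lie b$. Then $\lie a^*=\Y\times\lie b^*$, and $\iota$ parametrizes the graph of a polynomial map:
\begin{equation}\label{eq:graph}
\iota(y)=(y,\iota'(y)).
\end{equation}

\begin{theorem}[Lifting]\label{thm:lift}
Formula \eqref{eq:rho} defines a linear map $\rho\colon\K(N)\to\Ofib(\Y\rtimes G)$ with
\[
\rho(1)=1,\qquad\rho(k*k')=\rho(k)*\rho(k'),\qquad\rho(k^*)=\rho(k)^*,\qquad\rho(\delta_{\lambda*}k)=\tau_{\lambda*}\rho(k).
\]
It maps $\Sw(N)$ continuously onto $\Sw(\Y\rtimes G)$, and $\Ess^m(N)$ onto $\Ess^m(\Y\rtimes G)$. Moreover, $u\mapsto\widehat u$ is a bijection $\Ess^m(\Y\rtimes G)\to\HS^m(\Y\times\lie g^*)$.
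\end{theorem}

\begin{proof}
The derivatives of $\E^{-\I a(y)}$ are polynomially bounded in $(a,y)$. By \eqref{eq:pairing}, each seminorm of $\rho(k)(\varphi)$ is therefore bounded by finitely many terms $\sup|F\,\partial^\nu\varphi|$ with $F$ rapidly decreasing on $\Y\times G$. So $\rho(k)$ is a fibred distribution, and clearly $\rho(1)=1$.

\emph{Products.} For $\varphi\in\OM(G)$ and $y\in\Y$, the function $F(a,v)=\E^{-\I a(y)}\varphi(v)$ satisfies
\[
F((a,w)(b,v))=\E^{-\I a(y)}\,\E^{-\I b(y\cdot w)}\varphi(wv).
\]
Apply $k'$ in $(b,v)$ and $k$ in $(a,w)$. The left side gives $\langle\rho(k*k')_y,\varphi\rangle$, and the right side gives \eqref{eq:convolution} for $\rho(k)$ and $\rho(k')$.

\emph{Adjoints.} For $\varphi\in C_c^\infty(\Y\times G)$ we have $\int\rho(k)(\varphi)\D y=\langle k,F_\varphi\rangle$ with $F_\varphi(a,v)=\int\E^{-\I a(y)}\varphi(y,v)\D y$. Since $(a,v)^{-1}=(-v^{-1}\cdot a,v^{-1})$, the substitution $y\mapsto y\cdot v$ gives
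\[
(F_\varphi)^*(a,v)=\int\E^{-\I a(y\cdot v^{-1})}\,\overline{\varphi(y,v^{-1})}\D y=F_{\varphi^*}(a,v).
\]
Hence $\langle k^*,F_\varphi\rangle=\overline{\langle k,F_{\varphi^*}\rangle}$, which is \eqref{eq:involution}.

\emph{Surjectivity.} On the level of symbols, $\rho$ is a restriction map:
\[
\widehat{\rho(k)}(y,\xi)=\widehat k(\iota(y),\xi).
\]
In particular, it intertwines $\delta_{\lambda*}$ and $\tau_{\lambda*}$. The polynomial diffeomorphism $(y,s)\mapsto(y,s+\iota'(y))$ of $\lie a^*$ commutes with the dilations and turns this map into the restriction to the subspace $s=0$. So it maps $\Sw$ continuously onto $\Sw$, and $\HS^m$ onto $\HS^m$ by Corollary~\ref{cor:extend}. By Lemma~\ref{lem:fourier}, the symbols of $\rho(\Ess^m(N))$ are thus exactly the elements of $\HS^m(\Y\times\lie g^*)$. As a fibred distribution is determined by its symbol, the remaining claims follow.
\end{proof}

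\begin{example}
For the translation action of $G=\RR^n$ on $\X=\RR^n$ with all weights equal to $1$, one has $\theta^t_v(x)=x+t^2v$. For $\Y=\X\times\RR$ the space $\lie a$ is spanned by $x_1,\dots,x_n$, $t$ and $t^2$. So $N(\Y)$ is the product of the Heisenberg group with $\RR$.
\end{example}

\section{The pseudodifferential calculus}\label{sec:calculus}

From now on we fix a Shubin action. We write $N=N(\X\times\RR)$ and $N_0=N(\X,\theta^0)$ for the groups attached to the two spaces in Example~\ref{ex:spaces}.

\subsection{Products and adjoints}

\begin{proof}[Proof of Theorem~\ref{thm:calculus}, parts 2, 3 and 4]
The restriction $\PP\mapsto\PP_t$ is given by $(\PP_t)_x=\PP_{(x,t)}$. It preserves \eqref{eq:convolution} because $G$ fixes $t$. It also preserves adjoints, as one sees by testing \eqref{eq:involution} with functions $\varphi(x,v)\psi(t)$.

By Theorem~\ref{thm:lift}, the map $k\mapsto\rho(k)_1$ therefore preserves products and adjoints. It sends $\Ess^m(N)$ onto $\Pseu^m$, and $\Sw(N)$ continuously onto $\Sw(\X\rtimes^1G)$. The assertions about $\Pseu$ now follow from Lemma~\ref{lem:group} and \eqref{eq:ess}, with the open mapping theorem giving the continuity in part~3.

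In the same way, Theorem~\ref{thm:lift} for $N_0$ shows that products and adjoints of principal cosymbols are well defined. The formulas for $\sigma$ are obtained by restricting $\PP*\mathbb Q$ and $\PP^*$ to $t=0$, for extensions $\PP$ of $P$ and $\mathbb Q$ of $Q$. That $\sigma$ does not depend on the extensions is shown next.
\end{proof}

Complex conjugation preserves $\Pseu^m$ and commutes with $\sigma_m$. So the transpose $P^t=\overline{P^*}$ also belongs to the calculus, with $\sigma_m(P^t)=\sigma_m(P)^t$.

\subsection{Principal cosymbols and asymptotic completeness}

Let $V=\X\times\lie g^*$ and $\Sph=\Sph(V\times\RR)$. Then $\Sph(V)$ is the equator $\{t=0\}$ of $\Sph$, and $t$ vanishes on it to first order. By Theorem~\ref{thm:lift} and Lemma~\ref{lem:sphere},
\begin{equation}\label{eq:dictionary}
\Ess^m(\TG)/\Sw(\TG)\cong C^\infty(\Sph),\qquad\Symb^m\cong C^\infty(\Sph(V)).
\end{equation}
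Under these isomorphisms, $\PP\mapsto[\PP_0]$ is the restriction to the equator. The map $\Ess^{m-1}(\TG)\to\Ess^m(\TG)$, $\PP\mapsto t\PP$, is multiplication by $t$. As $(t\PP)_1=\PP_1$, we have $\Sw(\X\rtimes^1G)\subseteq\Pseu^{m-1}\subseteq\Pseu^m$.

\begin{proof}[Proof of Theorem~\ref{thm:calculus}, parts 1, 5 and 6]
1. Let $p=\widehat\PP\in\HS^m(V\times\RR)$. For $z\in\Sph(V)$,
\[
p_\infty(z,0)=\lim_{\lambda\to\infty}p_\infty(z,\lambda^{-1})=\lim_{\lambda\to\infty}\lambda^{-m}p(\delta_\lambda z,1).
\]
So $[\PP_0]$ depends only on $\PP_1$. Every smooth function on the equator extends to $\Sph$, and a smooth function on $\Sph$ vanishes on the equator exactly when it is divisible by $t$. By \eqref{eq:dictionary}, the sequence is exact.

5. If $P$ lies in every $\Pseu^{m_j}$, the estimates \eqref{eq:symbol} at $t=1$ show that $\widehat P$ is a Schwartz function.

6. Let $F_j\in C^\infty(\Sph)$ correspond to an extension $\mathbb A_j\in\Ess^{m-j}(\TG)$ of $A_j$. In a collar of the equator, $\sum_jt^jF_j$ defines a formal power series in $t$ with coefficients in $C^\infty(\Sph(V))$. By Borel's lemma it is the Taylor series of some $F\in C^\infty(\Sph)$. Thus $F-\sum_{j<r}t^jF_j\in t^rC^\infty(\Sph)$ for all $r$. If $\mathbb A\in\Ess^m(\TG)$ corresponds to $F$, this means
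\[
\mathbb A-\sum_{j<r}t^j\mathbb A_j\in t^r\Ess^{m-r}(\TG)+\Sw(\TG).
\]
Let $A$ be the restriction of $\mathbb A$ to $t=1$.
\end{proof}

\begin{corollary}\label{cor:parametrix}
An element $P\in\Pseu^m$ has a parametrix if and only if $\sigma_m(P)$ has an inverse in $\Symb^{-m}$.
\end{corollary}

\begin{proof}
The cosymbol of a parametrix is such an inverse. Conversely, choose $B\in\Pseu^{-m}$ with $\sigma_{-m}(B)=\sigma_m(P)^{-1}$, so that $R=1-B*P\in\Pseu^{-1}$. Let $Q$ be an asymptotic sum of the $R^j*B$. Then
\[
Q*P-1=\Bigl(Q-\sum_{j<r}R^j*B\Bigr)*P-R^r\in\Pseu^{-r}
\]
for all $r$, so $Q*P-1$ is a Schwartz function. A right parametrix $Q'$ is constructed in the same way, and $Q\equiv Q*P*Q'\equiv Q'$ modulo Schwartz functions.
\end{proof}

\section{Ellipticity and the Rockland condition}\label{sec:rockland}

In this section we work at $t=0$. Thus $x\cdot v=\theta^0_v(x)$, and $\lie a$, $\iota$ and $\rho$ belong to $N_0=\lie a\rtimes G$.

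\subsection{Representations}

We use Kirillov's description of the irreducible unitary representations $\pi$ of $N_0$, see \cite[\S\S1.2, 1.3, 2.2, 4.1]{CG90}. Take the Vergne polarization for a flag of ideals passing through the abelian ideal $\lie a$; it contains $\lie a$. This gives a point $\eta\in\lie a^*$, a closed connected subgroup $H\subseteq G$ fixing $\eta$ and a unitary character $\omega$ of $H$. The representation acts on functions on $G$ with $\phi(hw)=\omega(h)\phi(w)$ for $h\in H$ by
\begin{equation}\label{eq:model}
\pi(a,v)\phi(w)=\E^{-\I(\eta\cdot w)(a)}\phi(wv).
\end{equation}
A Malcev basis gives a polynomial diffeomorphism $G\cong H\times\RR^r$. After restricting functions to $\RR^r$, the representation is polynomial, and its Fr\'echet space of smooth vectors is $\Hinf=\Sw(\RR^r)$.

We say that $\pi$ \emph{lies over $\X$} if $\eta\in\iota(\X)$. Since $\iota(\X)$ is closed and $G$-invariant, this means that it contains the spectrum of $\pi|_{\lie a}$, so the notion does not depend on the model.

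From now on $\lambda\to\infty$ through powers of $2$. For $k\in\Ess^m(N_0)$ put $k^\lambda=\lambda^{-m}\delta_{\lambda*}k$.

\begin{lemma}\label{lem:limit}
Let $\pi$ be irreducible and non-trivial, and let $\phi\in\Hinf$. For $f\in\Sw(N_0)$ one has $\pi(\delta_{\lambda*}f)\phi=O(\lambda^{-\infty})$ in $\Hinf$. For $k\in\Ess^m(N_0)$ there is an operator $\pi_\infty(k)$ on $\Hinf$ with
\[
\pi(k^\lambda)\phi=\pi_\infty(k)\phi+O(\lambda^{-\infty})\quad\text{in }\Hinf.
\]
The map $\pi_\infty$ vanishes on $\Sw(N_0)$ and preserves products and formal adjoints.
\end{lemma}

\begin{proof}
Regard the enveloping algebra as the algebra of distributions supported at the unit. Let $Z$ be a homogeneous element of the Lie algebra of maximal weight $j$ such that $\pi(Z)\ne0$. All commutators with $Z$ act as zero, so $\pi(Z)$ is a scalar $c\neq0$ by Schur's lemma. For $D$ in the enveloping algebra, homogeneous of degree $l\ge0$, and $M\in\NN$,
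\[
c^M\pi(D)\pi(\delta_{\lambda*}f)=\lambda^{-jM-l}\,\pi\bigl(\delta_{\lambda*}(Z^M*D*f)\bigr).
\]
The right side has norm at most $\lambda^{-jM}\|Z^M*D*f\|_{L^1}$, which proves the first claim. The second follows by summing the differences $k^{2\lambda}-k^\lambda=\lambda^{-m}\delta_{\lambda*}f$, where $f=2^{-m}\delta_{2*}k-k$. Adjoints pass to the limit, and so do products by the Banach--Steinhaus theorem.
\end{proof}

The following result holds on every graded group. Appendix~\ref{sec:appendix} compares our wording with the original one.

\begin{theorem}[{\cite[Theorems~6.1 and~6.2]{CGGP92}}]\label{thm:cggp}
Let $m\in\RR$.
\begin{enumerate}
\item Some element of $\Ess^m(N_0)$ has a two-sided inverse modulo $\Sw(N_0)$ in $\Ess^{-m}(N_0)$.
\item Let $k\in\Ess^m(N_0)$. If $\pi_\infty(k)$ is injective on $\Hinf$ for all non-trivial irreducible $\pi$, then $k$ has a left inverse modulo $\Sw(N_0)$ in $\Ess^{-m}(N_0)$.
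\end{enumerate}
\end{theorem}

\subsection{Characterization of ellipticity}

\begin{definition}\label{def:rockland}
Let $\PP\in\Ess^m(\TG)$ and choose $k\in\Ess^m(N_0)$ with $\rho(k)=\PP_0$. We say that $\PP_1$ satisfies the \emph{two-sided Rockland condition} if $\pi_\infty(k)$ and $\pi_\infty(k^*)$ are injective on $\Hinf$ for all non-trivial irreducible $\pi$ that lie over $\X$.
\end{definition}

The proof below works for any choice of $\PP$ and $k$, so these choices do not matter. Under (R) we have $\lie a=\X^*$, every $\pi$ lies over $\X$, and $k$ is the inverse Fourier transform of $\PP_0$ in $x$. The definition then is the condition in \cite[\S6.1]{ES24}.

\begin{example}\label{ex:nonlinear}
Let $G=\RR$ act on $\X=\RR^2$ by $\theta^1_v(x)=(x_1,x_2+vx_1^2)$, with all weights equal to $1$. Then $\theta^t=\theta^1$ for all $t$, and (R) fails. The space $\lie a$ is spanned by $x_1$, $x_2$ and $x_1^2$, and $\iota(\X)$ is a parabolic cylinder. Let $u_x$ be the Dirac measure at $v=-x_2$. For a Schwartz function $f$,
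\[
(u*f)(x_1,x_2,v)=f(x_1,x_2-x_1^2x_2,v+x_2),
\]
which equals $f(1,0,0)$ on the line $x_1=1$, $v=-x_2$. So $\Sw(\X\rtimes^0G)$ is not an ideal in $\Ofib(\X\rtimes^0G)$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:elliptic}]
The equivalence (c)$\Leftrightarrow$(d) is Corollary~\ref{cor:parametrix}, and (c)$\Rightarrow$(a) is clear. Fix $k\in\Ess^m(N_0)$ with $\rho(k)=\PP_0$.

(b)$\Rightarrow$(c). By \eqref{eq:graph}, the set $\iota(\X)$ is the common zero set of finitely many homogeneous polynomials $q_i$ on $\lie a^*$, say of degrees $m_i$. Define $d_i\in\Ess^{m_i}(N_0)$ by $\widehat{d_i}(\eta,\xi)=q_i(\eta)$. Then $\rho(d_i)=0$. In the model \eqref{eq:model}, the operator $\pi_\infty(d_i)=\pi(d_i)$ is multiplication by $q_i(\eta\cdot w)$. Choose $e_i\in\Ess^{m-m_i}(N_0)$ invertible modulo $\Sw(N_0)$ and put
\[
K=k^**k+\sum_i(e_i*d_i)^**(e_i*d_i)\in\Ess^{2m}(N_0).
\]
Let $\pi$ be non-trivial and irreducible, and suppose that $\pi_\infty(K)\phi=0$. Pairing with $\phi$ and using that $\pi_\infty(e_i)$ is invertible gives $\pi_\infty(k)\phi=0$ and $\pi(d_i)\phi=0$ for all $i$. If $\pi$ lies over $\X$, the first equation implies $\phi=0$. Otherwise the $q_i$ have no common zero on the orbit $\eta\cdot G$, and the other equations imply $\phi=0$.

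By Theorem~\ref{thm:cggp}, $K$ has a left inverse $L\in\Ess^{-2m}(N_0)$ modulo $\Sw(N_0)$. Since $\rho(K)=\rho(k^*)*\PP_0$, the class of $\rho(L*k^*)$ in $\Symb^{-m}$ is a left inverse of $\sigma_m(P)$. Applying this to $k^*$ and taking adjoints gives a right inverse.

(a)$\Rightarrow$(b). By Theorem~\ref{thm:lift}, condition (a) provides $U\in\Ofib(\X\rtimes^0G)$ and $f,f'\in\Sw(N_0)$ with $U*\PP_0=1+\rho(f)$ and $\PP_0*U=1+\rho(f')$. Let $\pi$ be non-trivial and irreducible with $\eta=\iota(x)$. For a fibred distribution $u$ and an $H$-equivariant $\Phi\in\OM(G)$ put
\[
\pi[u]\Phi(w)=\langle u_{x\cdot w},\Phi(w\,\cdot\,)\rangle.
\]
This function is again equivariant, as $H$ fixes $x$, and it lies in $\OM(G)$ by \eqref{eq:parameters}. The definitions give $\pi[u*u']=\pi[u]\pi[u']$ and $\pi[\rho(k')]=\pi(k')$ for $k'\in\K(N_0)$. Hence $T_\lambda=\lambda^m\pi[\tau_{\lambda*}U]$ satisfies
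\begin{equation}\label{eq:inverse}
T_\lambda\pi(k^\lambda)=1+\pi(\delta_{\lambda*}f),\qquad\pi(k^\lambda)T_\lambda=1+\pi(\delta_{\lambda*}f').
\end{equation}

For $\phi\in\Hinf$, the expression $T_\lambda\phi(w)=\lambda^m\langle U_{\beta_\lambda(x\cdot w)},\phi(w\,\alpha_\lambda(\cdot))\rangle$ is polynomially bounded in $\lambda\ge1$ and $w$ by \eqref{eq:parameters}. For fixed $\lambda$ and $w$ it is continuous in $\phi$. So the closed, absolutely convex sets
\[
\{\phi\in\Hinf\mid|T_\lambda\phi(w)|\le c\lambda^c(1+|w|)^c\text{ for all }\lambda\ge1,\ w\in G\},\qquad c\in\NN,
\]
cover $\Hinf$. By Baire's theorem one of them is a neighbourhood of $0$. Thus
\[
|(T_\lambda\phi,\psi)|\le\lambda^c\|\phi\|'\|\psi\|'
\]
for some $c$ and some continuous seminorm $\|\cdot\|'$ on $\Hinf$. By \eqref{eq:inverse}, \eqref{eq:adjoint} and Lemma~\ref{lem:limit},
\[
(\phi,\phi)=\lim_{\lambda\to\infty}\bigl(T_\lambda\pi(k^\lambda)\phi,\phi\bigr)=\lim_{\lambda\to\infty}\bigl(T_\lambda\phi,\pi((k^*)^\lambda)\phi\bigr).
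\]
If $\pi_\infty(k)\phi=0$, then $\pi(k^\lambda)\phi=O(\lambda^{-\infty})$ and the first limit vanishes. If $\pi_\infty(k^*)\phi=0$, the second limit vanishes. In both cases $\phi=0$.
\end{proof}

\section{Mapping properties}\label{sec:mapping}

In this section we prove Theorem~\ref{thm:mapping}. The group $N=N(\X\times\RR)$ has the polynomial representation
\[
\pi_1(a,v)\phi(x)=\E^{-\I a(x,1)}\phi(\theta^1_v(x))
\]
on $L^2(\X)$. By \eqref{eq:rho}, $\Op(\rho(k)_1)=\pi_1(k)$. So $\Op(\Pseu^m)=\pi_1(\Ess^m(N))$. By Lemma~\ref{lem:group}, the map $\Op$ preserves products and formal adjoints. Its values are continuous on $\Sw(\X)$ and, by duality, on $\Sw'(\X)$.

Suppose that $\theta^1$ is polynomially transitive and $f\in\Sw(\X\rtimes^1G)$. Up to a constant, the kernel of $\Op(f)$ arises from $f$ by a polynomial diffeomorphism and integration over $\RR^r$. It therefore lies in $\Sw(\X\times\X)$. In this case $\Op(f)$ maps $\Sw'(\X)$ continuously to $\Sw(\X)$ and is compact on $L^2(\X)$.

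\subsection{Operators of order at most zero}

\begin{proposition}\label{prop:bounded}
Let $P\in\Pseu^m$ with $m\le0$. Then $\Op(P)$ is bounded on $L^2(\X)$. If $m<0$, it lies in the norm closure of $\Op(\Sw(\X\rtimes^1G))$.
\end{proposition}

\begin{proof}
Write $\Op(P)=\pi_1(k)$ with $k\in\Ess^m(N)$. Let a subscript $j$ denote the push-forward by $\delta_{2^{-j}}$, which preserves $L^1$-norms. With $g=k-2^mk_1\in\Sw(N)$ we have
\[
k=\sum_{j<J}2^{jm}g_j+2^{Jm}k_J.
\]
For $\phi\in\Sw(\X)$, dominated convergence in \eqref{eq:pairing} gives $\pi_1(k_J)\phi\to\langle k,1\rangle\phi$, where $1$ is the constant function. If $m<0$, it follows that $\pi_1(k)=\sum_j2^{jm}\pi_1(g_j)$, and this series converges in norm.

Let $m=0$. Then $g$ has integral $\langle k-k_1,1\rangle=0$. For $f\in\Sw(N)$, integration along one-parameter subgroups gives $\|f(\,\cdot\,n^{-1})-f\|_{L^1}\le C|n|$ in exponential coordinates. Hence
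\[
\|f*g_j\|_{L^1}\le\int_N\bigl\|f\bigl(\,\cdot\,(\delta_{2^{-j}}n)^{-1}\bigr)-f\bigr\|_{L^1}|g(n)|\D n\le C'2^{-j}.
\]
The same holds for $g^*$. Dilating and taking adjoints, we obtain
\[
\|g_i^**g_j\|_{L^1}+\|g_i*g_j^*\|_{L^1}\le C''2^{-|i-j|}.
\]
By the Cotlar--Stein lemma \cite[Ch.~VII, \S2]{Ste93}, the sums $\sum_{j<J}\pi_1(g_j)$ are uniformly bounded. So $\pi_1(k)$ is bounded.
\end{proof}

\subsection{Sobolev spaces and spectra}

The remaining arguments are the usual consequences of a parametrix, as in \cite{Shu87}. We write $P$ for $\Op(P)$.

\begin{proof}[Proof of Theorem~\ref{thm:mapping}]
Parts 1 and 3 follow from Proposition~\ref{prop:bounded} and the remarks before it. For part 2, take an invertible $e\in\Ess^s(N_0)$ from Theorem~\ref{thm:cggp} and choose $P_s$ with $\sigma_s(P_s)=[\rho(e)]$.

4. Let $Q_s$ be a parametrix with $Q_sP_s=1+R_s$, and equip $\Sob^s$ with the norm given by $\|u\|_s^2=\|P_su\|_{L^2}^2+\|R_su\|_{L^2}^2$. The identity $u=Q_sP_su-R_su$ shows that $u\mapsto(P_su,R_su)$ embeds $\Sob^s$ as a closed subspace of $L^2\oplus L^2$. So $\Sob^s$ is a Hilbert space. Using the identity twice gives
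\[
Au=A(1-R_s)Q_s\,(P_su)+AR_s\,(R_su)\qquad\text{for }A\in\Pseu^\ell.
\]
By parts 1 and 3, the operator $A\colon\Sob^s\to L^2$ is bounded if $\ell\le s$ and compact if $\ell<s$. Taking $A=P_{s-m}P$ and $A=R_{s-m}P$ shows that $P\colon\Sob^s\to\Sob^{s-m}$ is bounded. For $P=1$ and two sets of choices, the same argument shows that $\Sob^s$ is independent of them.

5. Taking $A=P_sR$ and $A=R_sR$ shows that every $R\in\Sw(\X\rtimes^1G)$ acts compactly on each $\Sob^s$. A parametrix $Q$ therefore inverts $P$ modulo compact operators. Writing $QP=1+R$, we have
\begin{equation}\label{eq:regularity}
u=Q(Pu)-Ru\qquad\text{for }u\in\Sw'(\X).
\end{equation}
So $Pu\in\Sw(\X)$ implies $u\in\Sw(\X)$.

6. The adjoint of $P|_{\Sw(\X)}$ is $P$ on the domain $\mathcal D=\{u\in L^2\mid Pu\in L^2\}$. For $u\in\mathcal D$ choose $\phi_j\in\Sw(\X)$ with $\phi_j\to Pu$ in $L^2$. Since $Q$ and $PQ$ are bounded, the Schwartz functions $Q\phi_j-Ru$ converge to $u$ in the graph norm. Thus $P|_{\Sw(\X)}$ is essentially self-adjoint. As $Q$ and $R$ are compact, \eqref{eq:regularity} shows that $\mathcal D\hookrightarrow L^2$ is compact. Hence the resolvent is compact.
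\end{proof}

\appendix
\section{Homogeneous kernels}\label{sec:appendix}

We explain why Theorem~\ref{thm:cggp} is the statement of \cite{CGGP92}. This translation is known, see \cite[\S3]{DH22} and \cite[Appendix~A]{ES24}.

Let $\Sw_0\subseteq\Sw(N_0)$ consist of the functions all of whose moments vanish. The operators of order $m$ in \cite{CGGP92} are the maps $f\mapsto K*f$ on $\Sw_0$. Here $K$ is a tempered distribution, relevant only modulo polynomials, whose Fourier transform in exponential coordinates is smooth and $m$-homogeneous away from $0$. By Lemmas~\ref{lem:sphere} and~\ref{lem:fourier}, these kernels correspond bijectively to $\Ess^m(N_0)/\Sw(N_0)$. The kernel $k_\infty$ belonging to $k$ is the limit of the $k^\lambda$ as functionals on $\Sw_0$.

Every $f\in\Sw_0$ is a finite sum of terms $Z*f'$ with $Z$ in the Lie algebra and $f'\in\Sw_0$. To see this, write $f$ as a Euclidean divergence using the Fourier transform, and express the coordinate derivatives by right invariant vector fields. Iterating, $f$ is a sum of terms $D*f'$ with $D$ homogeneous of arbitrarily large degree $l$. For $g\in\Sw(N_0)$ one has $(\delta_{\lambda*}g)*D*f'=\lambda^{-l}\delta_{\lambda*}(g*D)*f'$. Hence $(\delta_{\lambda*}g)*f=O(\lambda^{-\infty})$ in $\Sw(N_0)$, and so $k^\lambda*f\to k_\infty*f$ in $\Sw(N_0)$.

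It follows that the correspondence preserves products and that $\pi_\infty(k)\pi(f)=\pi(k_\infty*f)$ for $f\in\Sw_0$. This last equation is how \cite{CGGP92} defines the action of $k_\infty$ on the dense span of $\pi(\Sw_0)\mathcal H_\pi$. As it also holds for $k^*$, the closure of that operator agrees with $\pi_\infty(k)$ on smooth vectors. The two Rockland conditions therefore coincide.

\end{document}
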